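\documentclass[aps,prd,onecolumn,preprint,amsmath,amssymb,nofootinbib,11pt]{revtex4}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Stability and thermodynamics of viscous $f(T,B)$ gravity:\\ a no-go theorem near flat FRW and a dynamical second law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $f(T,B)$ gravity with a bulk viscous fluid for an arbitrary function $f$. We derive the exact linear scalar equations on flat and open FRW backgrounds and classify the theories for which they are well posed. Only two families pass: $f(R)$, and $f_1(T)+Bf_2(T)$ with $f_2'\neq0$. In every other theory, including $f(T)$, a generic flat universe is a limit of open universes on which the linear initial value problem fails. If $f$ is nonlinear in $B$, either the Weyl tensor of a band of modes diverges in finite time, or the squared sound speed tends to $-\infty$ with vanishing spatial curvature. We give a member of the second family with exactly the flat $\Lambda$CDM expansion. Finally, we construct a horizon entropy that is a function of the state, find the necessary and sufficient condition on $f$ for it to increase, and obtain a generalized second law without assuming thermal equilibrium.
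\end{abstract}
\maketitle

\section{Introduction}\label{I}

The accelerated expansion seen in supernova data \cite{SN} has motivated many modifications of general relativity. In teleparallel gravity the tetrad is the dynamical field, and the Ricci scalar splits as $R=-T+B$ into the torsion scalar and a boundary term. The $f(T,B)$ theory \cite{BBW} takes a function of both pieces as its Lagrangian, so it contains $f(R)$ and $f(T)$ gravity.

Pourbagher and Amani \cite{PA} added a bulk viscous fluid and studied $f=\alpha B^m+\beta T^n$ in a flat universe. For one choice of parameters they found $\dot p_d/\dot\rho_d>0$ for the effective dark energy today, and concluded that the model is stable. They also obtained the generalized second law, in thermal equilibrium, as $\dot H^2/(2GH^4)\ge0$. The first test uses only background quantities and need not give the speed of any perturbation. The second, found also in \cite{BZA}, holds for every expansion history and so does not constrain $f$.

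More is known about perturbations. The flat-space equations were derived for $f(T)$ in \cite{GK} and for $f(T,B)$ in \cite{Bah20}, where the tensor modes give the condition $f_T<0$. Recent data analyses impose conditions against ghosts and tachyons \cite{Pati}, and flat-space stability conditions are known for $f(T,\phi,X)$ \cite{UO}. Curved $f(T,B)$ backgrounds were studied in \cite{PL}. The work closest to ours is \cite{Bah22}, which treats $f(T)$ perturbations with spatial curvature and finds that the field equations then determine all of them. Strong coupling is a known concern in $f(T)$ gravity \cite{Hu}, and the related $f(Q)$ theory has a no-go result \cite{Gomes}. To our knowledge, neither the singularities found below nor a classification of all $f(T,B)$ theories has been given. The idea of testing a symmetric solution on slightly deformed backgrounds has been used before, with anisotropy as the deformation, for example in massive gravity \cite{DGM}.

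On the thermodynamic side, the non-equilibrium treatment of \cite{BZA} adds a production term and gives an inequality to be checked for each solution. The recent $f(Q)$ analysis \cite{AK} is also applied model by model. For $f(R)$ gravity, monotonic entropies are known through the Einstein frame \cite{JKM,Kong}, and the entropy production was identified in \cite{EGJ}.

Here we decide, for arbitrary $f$ and without a sub-horizon approximation, whether scalar perturbations can be evolved on flat and nearly flat open universes (Theorem~\ref{T1}). We then extend the monotonic entropy from $f(R)$ to $f(T,B)$ (Theorem~\ref{T2}).

Sec.~\ref{II} gives the field equations, and Sec.~\ref{III} introduces the fluid and the backgrounds. Sec.~\ref{IV} treats stability and Sec.~\ref{V} thermodynamics. Sec.~\ref{VI} summarizes the results and their limits.

\section{The $f(T,B)$ field equations}\label{II}

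We use signature $(-,+,+,+)$, units $8\pi G=1$, and the action
\begin{equation}
I=\int d^4x\sqrt{-g}\,\left[\tfrac12 f(T,B)+\mathcal L_m\right],
\end{equation}
with $f$ smooth. A constant multiple of $B$ in $f$ is a total derivative and is ignored. Let $e_a$ be the tetrad in the Weitzenb\"ock gauge and $\nabla$ the Levi-Civita derivative. The contorsion tensor is the difference of the two connections, $\nabla_{e_c}e_b=C^a{}_{bc}e_a$. With $C_b=C^c{}_{bc}$,
\begin{equation}\label{TB}
T=C^{cb}{}_{d}\,C^d{}_{bc}-C^bC_b,\qquad B=-2\nabla_bC^b,\qquad R=-T+B .
\end{equation}
We define
\begin{equation}
F=-f_T,\quad \phi=f_B,\quad \chi=f_T+f_B,\quad U=Tf_T+Bf_B-f,\quad J=f_{TT}f_{BB}-f_{TB}^2 .
\end{equation}
The theory is $f(R)$ exactly when $\chi$ is constant. Where $f_{BB}\ne0$,
\begin{equation}\label{dchi}
d\chi=\mu\,d\phi+\frac{J}{f_{BB}}\,dT,\qquad \mu=1+\frac{f_{TB}}{f_{BB}} .
\end{equation}

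Varying $\sqrt{-g}f$ is the same as varying $\sqrt{-g}(FR+\chi B-U)$ at fixed $F,\chi,U$. The term $FR-U$ is standard. After an integration by parts, $\frac12\chi B$ becomes $-e^b(e_b\chi)$. Under $\delta e_b=\epsilon^a{}_be_a$ this term contributes
\[
\epsilon^{ab}\left[\eta_{ab}\,e^c(e_c\chi)-e_a(e_b\chi)+C_b\chi_a\right],\qquad \chi_a=e_a\chi .
\]
Since $e_a(e_b\chi)=\nabla_a\nabla_b\chi+C^c{}_{ba}\chi_c$, the field equations of \cite{BBW} take the form
\begin{equation}\label{field}
FG_{ab}-\nabla_a\nabla_b\phi+g_{ab}\left(\Box\phi+\tfrac12U-C^c\chi_c\right)-C^c{}_{ba}\chi_c+C_b\chi_a=\mathcal T_{ab}.
\end{equation}
This is a tensor equation, so it can be evaluated in any frame.

For a real constant $\kappa$, let $n^a=(\sqrt{1+\kappa^2|\mathbf x|^2},\,\kappa\mathbf x)$, a point of the unit hyperboloid. The tetrad
\begin{equation}\label{tetrad}
e^a=n^a\,dt+\frac{a(t)}{\kappa}\,dn^a
\end{equation}
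gives $ds^2=-dt^2+a^2d\Sigma^2$, where $d\Sigma^2$ has curvature $-\kappa^2$. The two signs of $\kappa$ give the two known real homogeneous and isotropic tetrads of the open universe \cite{Hohmann,Bah22}. The tetrad is smooth in $\kappa$ and equals $\mathrm{diag}(1,a,a,a)$ at $\kappa=0$. With
\[
H=\dot a/a,\qquad q=\kappa/a,\qquad \cH=H-q,
\]
the only contorsion components in the comoving frame are $C^i{}_{0j}=C^0{}_{ij}=\cH\delta_{ij}$. Hence
\begin{equation}\label{TBbg}
T=6\cH^2,\qquad B=6(\dot\cH+3H\cH),\qquad \dot\cH=\dot H+qH .
\end{equation}

\section{Viscous fluid and backgrounds}\label{III}

We take the bulk viscous fluid of \cite{PA} in its covariant Eckart form \cite{Eckart},
\begin{equation}
\mathcal T_{ab}=(\rho+P)u_au_b+Pg_{ab},\qquad P=p(\rho)-\xi\nabla_au^a .
\end{equation}
Here $\xi\ge0$ is constant, $c^2=dp/d\rho\ge0$, and the two do not both vanish. The field equations conserve $\mathcal T_{ab}$, so we include no exchange term. On the background we write $h=\rho+p-3\xi H$. Then $\dot\rho=-3Hh$, and \eqref{field} gives
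\begin{align}
\rho&=3F(H^2-q^2)+3H\dot\phi-\tfrac12U,\label{fr1}\\
h&=-2F(\dot H+q^2)-\ddot\phi+H\dot\phi+2\cH\dot\chi .\label{fr2}
\end{align}
Here and in Sec.~\ref{IV}, a \emph{background} is a smooth solution on a compact time interval with
\begin{equation}
H>0,\qquad \cH>0,\qquad F>0,\qquad h>0 .
\end{equation}
Thus the universe expands, the graviton is not a ghost, and the fluid obeys the strict null energy condition.

We shall need open backgrounds close to a given flat one. If $f_{BB}\neq0$, we solve $\phi=f_B(T,B)$ for $B$ and take $\rho$ from \eqref{fr1}. Then \eqref{TBbg} and \eqref{fr2} form a regular first-order system for $(a,\cH,\phi,\dot\phi)$, smooth in $\kappa$. If $f=f(T)$, Eq.~\eqref{fr2} reads
\begin{equation}\label{fTbg}
2(F-2Tf_{TT})\,\dot\cH=2Fq\cH-h .
\end{equation}
At $\kappa=0$ both factors on the left are nonzero because $h>0$, so the system for $(a,\cH)$ is again regular. In both cases we keep the initial data and turn on a small $\kappa$ of either sign. The resulting \emph{open neighbours} converge to the flat background as $\kappa\to0$, with all derivatives, on compact sets.

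\section{Perturbations and stability analysis}\label{IV}

\subsection{The linear equations}

In the Newtonian gauge,
\[
ds^2=-(1+2\Phi)dt^2+a^2(1+2\Psi)d\Sigma^2,\qquad Y\equiv3(\dot\Psi-H\Phi),
\]
where $Y$ is the perturbed expansion of the slices. Let $D_i$ be the covariant derivative of $a^2d\Sigma^2$ in orthonormal components. For a mode with $-D^2=k^2/a^2$ we put
\[
\lambda=k^2/a^2,\qquad \hat\lambda=\lambda+3q^2 .
\]
The spectrum is $k\ge|\kappa|$, and we take $k>0$. The Weyl tensor is proportional to the trace-free part of $D_iD_j(\Phi-\Psi)$.

The tetrad contains one more scalar, a boost with rapidity $D_iv$. The pseudoscalar rotation decouples by parity. Let $m_i$ be an orthonormal frame on the hyperboloid. The orthonormal frame adapted to the slices has tetrad components $n+m_iD_iv$ and $m_i+nD_iv$. Differentiating these gives the Weitzenb\"ock connection in the adapted frame. Its boost part is $q(1-\Psi)\delta_{ij}+D_iD_jv$, and its rotation part is perturbed by $q(\delta_{ik}D_j-\delta_{jk}D_i)v$. Subtracting from the Levi-Civita connection, we get
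\begin{equation}\label{Cpert}
C^i{}_{0j}=\left(\cH+\tfrac13Y+q\Psi\right)\delta_{ij}-D_iD_jv,\qquad
C^i{}_{jk}=(\delta_{ik}D_j-\delta_{jk}D_i)(\Psi-qv).
\end{equation}
Also $C^i{}_{j0}=0$, while $C^i{}_{00}$ is of first order and cancels from the linear equations.

To first order, the contorsion terms in \eqref{field} vanish in the $00$ component. They equal $2\dot\chi D_i(\Psi-qv)$ in the $0i$ component, $2\cH D_i\delta\chi$ in the $i0$ component, and $\dot\chi D_iD_jv$ in the trace-free $ij$ component. We write $\varphi=\delta\phi$, $u_i=-D_i\sigma$ and $\Delta=\delta\rho+3Hh\sigma$. The antisymmetric, trace-free, $i0$ and $00$ equations are then
\begin{align}
\dot\chi(\Psi-qv)&=\cH\,\delta\chi,\label{e1}\\
F(\Phi+\Psi)+\varphi&=\dot\chi v,\label{e2}\\
\dot\varphi&=-\tfrac23FY+\dot\phi\Phi+H\varphi+2\cH\delta\chi-h\sigma,\label{e3}\\
2F\hat\lambda\Psi+(\lambda-3\dot H)\varphi+\dot\phi Y&=\Delta .\label{e4}
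\end{align}
The last one follows from
\[
3(H^2-q^2)\delta F+2F(\hat\lambda\Psi+HY)+\dot\phi Y+3H(\dot\varphi-\dot\phi\Phi)+\lambda\varphi-\tfrac12\delta U=\delta\rho
\]
on using \eqref{e3}, $\delta U=B\varphi-T\delta F$ and $\delta F=\varphi-\delta\chi$. At $\kappa=0$, Eq.~\eqref{e1} is Eq.~(56) of \cite{Bah20}. From \eqref{TB}, \eqref{Cpert} and the usual expression for $\delta R$,
\begin{align}
\delta T&=4\cH(Y+3q\Psi+\lambda v),\label{e5}\\
\delta R=\delta B-\delta T&=2\dot Y+8HY+2(\lambda-3\dot H)\Phi+4\hat\lambda\Psi .\label{e6}
\end{align}
The Euler and continuity equations are
\begin{equation}\label{e7}
h(\dot\sigma-\Phi)=c^2\Delta-\xi\vartheta,\qquad \dot\Delta+3H\Delta+h\vartheta=0,\qquad \vartheta\equiv Y+(\lambda-3\dot H)\sigma .
\end{equation}

These equations hide no further constraint. Let $\mathcal E$ be the left side of \eqref{e4} minus $\Delta$. Differentiating it and using \eqref{fr2}, \eqref{e1}--\eqref{e3}, \eqref{e5} and \eqref{e6} gives
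\[
\dot{\mathcal E}+3H\mathcal E+(\dot\Delta+3H\Delta+h\vartheta)=\tfrac12\left(\dot\chi\,\delta T-\dot T\delta\chi+\dot\phi\,\delta R-\dot R\varphi\right).
\]
The right side vanishes because $df=\chi\,dT+\phi\,dR$ and second derivatives commute. So if \eqref{e4} defines $\Delta$, the continuity equation holds automatically. The trace of the $ij$ equation follows for $k>0$ from the spatial Bianchi identity.

It remains to find $v$. For any $f$ we have $J\delta T=f_{BB}\delta\chi-(f_{BB}+f_{TB})\varphi$. Inserting \eqref{e1} and \eqref{e5} gives the equation on which the analysis rests:
\begin{equation}\label{master}
\left(4\cH^2J\lambda+f_{BB}\,q\dot\chi\right)v=f_{BB}\dot\chi\Psi-\cH(f_{BB}+f_{TB})\varphi-4\cH^2J(Y+3q\Psi).
\end{equation}
Where the coefficient of $v$ is nonzero, $v,\Phi,\delta\chi,\delta T,\delta B$ and $\Delta$ are fixed algebraically. What is left is a linear first-order system for $X=(\varphi,\Psi,Y,\sigma)$ with free initial data.

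We call a background \emph{well posed} if two conditions hold. First, for each $k$, scalar initial data evolve uniquely over the whole interval, up to gauge, with $\Phi$ and $\Psi$ bounded. Second, their amplification is bounded by a power of $k$ as $k\to\infty$. This is a weak requirement, since it allows Jeans and tachyonic growth.

\subsection{Short wavelengths}\label{short}

Put $|X|^2=\lambda\varphi^2+Y^2+\lambda\sigma^2+\Delta^2$ in any fixed units. The estimates below are on a fixed background and are uniform for large $k$. Equation \eqref{e4} gives $\Psi=-\varphi/2F+O(|X|/\lambda)$, so \eqref{e2} and \eqref{e6} give
\begin{equation}\label{Ydot}
\dot Y=\frac{3\lambda\varphi}{2F}-\frac{\dot\chi}{F}\lambda v+\frac12\delta R+O(|X|).
\end{equation}
We evaluate this in three cases.

(1) Let $f=f(R)$ with $f_{RR}\ne0$. Then $\dot\chi=\delta\chi=0$, the boost is pure gauge, and $\delta R=\varphi/f_{RR}$.

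(2) Let $J\ne0$, and either $\kappa=0$ or $f_{BB}\equiv0$. The coefficient in \eqref{master} is $4\cH^2J\lambda$, which never vanishes, and $v=O(|X|/\lambda)$. By \eqref{e1} and the invertibility of the Hessian of $f$, both $\delta\chi$ and $\delta R$ are $O(|X|/\sqrt\lambda)$.

(3) Let $J\equiv0$ and $f_{BB}\,q\dot\chi\ne0$. By \eqref{dchi}, $\delta\chi=\mu\varphi$ and $\dot\chi=\mu\dot\phi$. Equations \eqref{e1} and \eqref{e5} then give
\[
v=-\frac{2F\cH+\dot\phi}{2Fq\dot\phi}\,\varphi+O(|X|/\lambda),\qquad
\delta R=\frac{\varphi}{f_{BB}}-\mu\,\delta T=-4\mu\cH\lambda v+O(|X|).
\]

In all three cases the system has continuous coefficients for every $k$. With $\Pi=\frac23FY$ and $\vartheta=\lambda\sigma+O(|X|)$, it takes the form
\begin{equation}\label{normal}
\begin{aligned}
\dot\varphi&=-\Pi+O(|X|/\sqrt\lambda), & \dot\Pi&=c_s^2\lambda\varphi+O(|X|),\\
h\dot\sigma&=c^2\Delta-\xi\vartheta+O(|X|/\sqrt\lambda),\qquad & \dot\Delta&=-h\vartheta+O(|X|).
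\end{aligned}
\end{equation}
Here $c_s^2=1$ in cases (1) and (2), while in case (3)
\begin{equation}\label{cs}
c_s^2=1+\frac{\dot\chi\,(2F\cH+\dot\phi)^2}{3Fq\,\dot\phi^2}.
\end{equation}

Define the fluid energy $E_f=h\lambda\sigma^2+(c^2/h+\xi)\Delta^2$. By \eqref{normal},
\begin{equation}\label{Ef}
\dot E_f=-2\xi\vartheta^2+\xi\vartheta\,O(|X|)+O(|X|^2)\le C|X|^2 .
\end{equation}
If $c_s^2>0$, the quantity $E=\Pi^2+c_s^2\lambda\varphi^2+E_f$ is comparable to $|X|^2$ and obeys $\dot E\le C'E$. The amplification is then bounded independently of $k$, and the background is well posed.

If $c_s^2<0$, put $\nu=\sqrt{-c_s^2\lambda}$ and $x_\pm=\nu\varphi\mp\Pi$, so that $\dot x_\pm=\pm\nu x_\pm+O(|X|)$. By \eqref{Ef}, the quantity $L=x_+^2-x_-^2-E_f$ obeys $\dot L\ge2\nu x_+^2-C|X|^2$. While $L>0$ we have $|X|^2\le C'x_+^2$, so $\dot L\ge\nu L$ for large $k$. Data with only $x_+\neq0$ are therefore amplified by at least a constant times $\exp(\frac12\int\nu\,dt)$. This is exponential in $k$, so the background is ill posed, whatever the viscosity.

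\subsection{The critical wave number}\label{crit}

In the remaining theories the coefficient of $v$ can vanish at finite $k$. The system then has the form
\begin{equation}\label{sing}
\dot X=MX+\mathbf b\,v,\qquad \cN v=\ell X,
\end{equation}
where the matrix $M$, the column $\mathbf b$, the row $\ell$ and the function $\cN$ are smooth in time. Suppose that $\cN$ has a simple zero at $t_c$, where $\mathbf b\neq0$ and $\ell\neq0$. Put $s=t-t_c$, and evaluate $K=\mathbf b\ell/\dot\cN$ and $\gamma=\ell\mathbf b/\dot\cN$ at $t_c$. Then $\dot X=(K/s+M_1)X$ with $M_1$ bounded, and $K^2=\gamma K$.

If $\gamma=0$, set $X=(1+K\ln|s|)Z$. Then $\dot Z=(1-K\ln|s|)M_1(1+K\ln|s|)Z$, which has an integrable coefficient. So $Z$ has a limit $Z_c$ as $s\to0^-$, and the map from initial data to $Z_c$ is invertible. Since $\ell(t_c)K=0$, we get $\ell X\to\ell(t_c)Z_c$. Hence, for all initial data outside one hyperplane,
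\begin{equation}\label{pole}
X=O(\ln|s|),\qquad s\,v\to\text{a nonzero constant}.
\end{equation}

We need $\gamma\ne0$ only when $X$ has two components. With $\tau=-\ln|s|$ the system is $dX/d\tau=(-K+O(e^{-\tau}))X$. Levinson's theorem \cite{CL} states that if a constant matrix with distinct eigenvalues is perturbed by an integrable one, then each eigenpair $(z,\mathbf p)$ gives a solution $e^{z\tau}(\mathbf p+o(1))$. So on each side of $t_c$ there is a solution with
\begin{equation}\label{power}
X=|s|^\gamma(\mathbf b+o(1)),\qquad v=\gamma\,|s|^\gamma s^{-1}(1+o(1)).
\end{equation}

By \eqref{e2}, $\Phi-\Psi=\dot\chi v/F-2\Psi-\varphi/F$. Thus, if $\dot\chi\ne0$ and $\gamma<1$, the Weyl tensor diverges as $|s|^{\gamma-1}$. This divergence is gauge invariant. If $\gamma\ge1$, we take \eqref{power} for $s>0$ and extend it by zero to $s\le0$. This is a nonzero solution with bounded potentials and zero initial data. In either case the background is ill posed. We now apply this to two classes.

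\emph{Theories with $f_{BB}J\neq0$.} Put $j=4\cH^2J/f_{BB}$. Dividing \eqref{master} by $f_{BB}$ gives
\[
\cN=j\lambda+q\dot\chi,\qquad \ell X=(\dot\chi-3jq)\Psi-\mu\cH\varphi-jY .
\]
We take $\delta\chi$, $\Phi$ and $\delta T$ from \eqref{e1}, \eqref{e2} and \eqref{e5}, and use $\delta R=\varphi/f_{BB}-\mu\delta T$. The coefficients of $v$ in $\dot X$ are then
\[
b_\varphi=\Big(\frac{\dot\phi}{F}-2q\Big)\dot\chi,\quad b_\Psi=\frac{H\dot\chi}{F},\quad
b_Y=-2\mu\cH\lambda-(\lambda-3\dot H)\frac{\dot\chi}{F},\quad b_\sigma=\frac{\dot\chi}{F}.
\]
It follows that
\[
\ell\mathbf b=\Big(\frac{\dot\chi}{F}+2\mu\cH\Big)\cN+\frac{\dot\chi}{F}\left[\cH(\dot\chi-\mu\dot\phi)-3j\dot\cH\right].
\]
The square bracket vanishes by \eqref{dchi}. Therefore $\gamma=0$ for every such $f$ and every viscosity. The zero of $\cN$ lies at
\begin{equation}\label{kc1}
k_c^2(t)=-\kappa\,\frac{a\dot\chi f_{BB}}{4\cH^2J}.
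\end{equation}

\emph{Theories $f(T)$ with $f_{TT}\ne0$.} Now $\varphi=\dot\phi=0$ and \eqref{master} is empty. Put $\omega=\Psi-qv$. Since $\delta\chi=f_{TT}\delta T$ and $\dot\chi=12f_{TT}\cH\dot\cH$, Eqs.~\eqref{e1}, \eqref{e5} and \eqref{e3} give
\[
3\dot\cH\omega=\cH(Y+3q\omega+\hat\lambda v),\qquad Y=\frac{3}{2F}(2\dot\chi\omega-h\sigma).
\]
By \eqref{fr2}, $\dot\cH-q\cH-\cH\dot\chi/F=-h/2F$. Eliminating $Y$, we find
\begin{equation}
\Big(\frac{2F\cH\hat\lambda}{3h}-q\Big)v=\cH\sigma-\Psi .
\end{equation}
This has the form \eqref{sing} with $X=(\Psi,\sigma)$ and $\Delta=2F\hat\lambda\Psi$. From $\dot\Psi=H\Phi+Y/3$ and \eqref{e7},
\[
b_\Psi=\frac{\cH\dot\chi}{F},\qquad b_\sigma=\frac{\dot\chi}{F}\Big(1+\frac{3\xi q}{h}\Big),\qquad \ell\mathbf b=\frac{3\xi q\cH\dot\chi}{Fh}.
\]
By \eqref{fTbg}, $\dot\chi\neq0$ for small $\kappa$. The critical wave number and the exponent are
\begin{equation}\label{kc2}
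k_c^2(t)=\frac{3\kappa ah}{2F\cH}-3\kappa^2,\qquad
\gamma=-\frac{3\xi\cH\dot\chi}{Fh}\left[\frac{d}{dt}\ln\frac{ah}{F\cH}\right]^{-1}.
\end{equation}

In both classes $k_c^2=\kappa A(t)+O(\kappa^2)$, where $A$ is evaluated on the flat background. The point is that $k_c^2$ is \emph{linear} in $\kappa$, while the spectrum begins at $k^2=\kappa^2$. If $A\ne0$, then $k_c$ lies inside the spectrum for all small $\kappa$ with $\kappa A>0$. If also $\dot A\ne0$, then $k_c(t)$ sweeps through an interval, and each mode inside that interval meets a simple zero of $\cN$.

\subsection{Classification}

Applying Secs.~\ref{short} and \ref{crit} to the backgrounds of Sec.~\ref{III}, we have proved the following.

\begin{theorem}\label{T1}
(i) If $f=f(R)$ with $f_{RR}\ne0$, or $f=f_1(T)+Bf_2(T)$ with $f_2'\neq0$, then every flat or open background is well posed. Besides the fluid mode there is one scalar, and it travels at the speed of light. The same holds on the flat backgrounds of any theory with $J\ne0$.

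(ii) Suppose that a flat background satisfies one of the conditions below at a time $t_*$. Then its open neighbours are ill posed on every interval around $t_*$, for all sufficiently small $\kappa$ of the stated sign.
\begin{itemize}
\item[(a)] $f_{BB}J\ne0$, and $A=-a\dot\chi f_{BB}/(4H^2J)$ has $A\dot A\ne0$. For $\kappa A>0$ there is an interval of $k$ in which generic data develop a Weyl tensor diverging as $(t_c-t)^{-1}$.
\item[(b)] $J\equiv0$, $f_{BB}\ne0$, $\dot\chi\ne0$ and $2FH+\dot\phi\ne0$. For $\kappa\dot\chi<0$ the amplification is exponential in $k$, and $c_s^2\to-\infty$ as $\kappa\to0$.
\item[(c)] $f=f(T)$, $f_{TT}\neq0$, and $A=3ah/(2FH)$ has $\dot A\ne0$. For $\kappa>0$ and $\xi=0$ the conclusion of (a) holds. For $\kappa>0$ and $\xi>0$, with $\gamma$ as in \eqref{kc2}, there are solutions whose Weyl tensor diverges as $(t_c-t)^{\gamma-1}$ if $\gamma<1$, and uniqueness fails if $\gamma\ge1$.
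\end{itemize}
\end{theorem}

The list covers every nonlinear analytic $f$. If $f_{BB}\equiv0$, then $f=f_1(T)+Bf_2(T)$, which belongs to (i) or (c). If $f_{BB}\not\equiv0$ and $J\not\equiv0$, we are in (a). If $f_{BB}\not\equiv0$ and $J\equiv0$, then by \eqref{dchi} either $\mu\equiv0$ and the theory is $f(R)$, or we are in (b).

The inequalities in (ii) exclude only special choices of initial data and fluid. In (b) they hold for generic $\dot\phi$. In (a), Eq.~\eqref{dchi} gives
\[
A=-a\left[\frac{\mu f_{BB}\dot\phi}{4H^2J}+\frac{3\dot H}{H}\right],
\]
which is generically nonzero. Its derivative depends nontrivially on $h$, through $\ddot\phi$, if $\mu\neq0$, and on $\dot\phi$, through $\ddot H$, if $\mu\equiv0$. In (c), $\dot A$ depends nontrivially on $c^2$.

Consider the power law $\alpha B^m+\beta T^n$, with or without an added $-T$. It is in class (a) if both terms are nonlinear, in (b) if only the first is, and in (c) if only the second is. So no nonlinear member passes. The model of \cite{PA}, with $m=1$ and $n=-2$, is in class (c).

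The second family in (i) can reproduce standard cosmology. For it, \eqref{fr1} at $\kappa=0$ reduces to
\begin{equation}\label{linB}
\rho=\tfrac12f_1-Tf_1'-3T^2f_2' .
\end{equation}
The choice
\begin{equation}\label{example}
f=-T-2\Lambda+\alpha T(B-2T),\qquad \alpha>0,
\end{equation}
gives exactly $3H^2=\rho+\Lambda$. It also has $F=1+6\alpha(H^2-\dot H)>0$ whenever $h\ge0$.

We can check its scalar mass as well. On a flat vacuum de Sitter solution with $J\neq0$, Eqs.~\eqref{e1}, \eqref{e2} and \eqref{e4} give $\delta\chi=0$ and $\Phi=\Psi=-\varphi/2F$. Then \eqref{e3} and \eqref{e6} give
\[
\ddot\varphi+3H\dot\varphi+(\lambda+m_s^2)\varphi=0,\qquad m_s^2=\frac{F\,(f_{TT}+2f_{TB}+f_{BB})}{3J}-4H^2 .
\]
For \eqref{example}, $m_s^2=2/(3\alpha)>0$, so there is no tachyon there.

\section{Thermodynamic analysis}\label{V}

We now take $\kappa=0$ and $H>0$, and define $\Theta=FH+\frac12\dot\phi$. Equation \eqref{fr2} becomes
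\begin{equation}\label{Theta}
\dot\Theta=\tfrac32H\dot\phi-\tfrac12h .
\end{equation}
In general relativity $\Theta=H$, and the horizon entropy is $8\pi^2/\Theta^2$. We therefore look for an entropy $S(\Theta,\phi)$ with $S_\Theta<0$.

Suppose first that $f_{BB}\ne0$, so that $F$ and $B$ are functions of $(H,\phi)$. A state is a triple $(H,\phi,\Theta)$. Its density is given by \eqref{fr1} and may include a cosmological constant. We work in a connected region of the $(H,\phi)$ plane whose sections at fixed $\phi$ are open intervals, and in which
\begin{equation}
\cM\equiv\frac{\partial(FH)}{\partial H}\Big|_\phi=F-\frac{2TJ}{f_{BB}}\neq0 .
\end{equation}
We consider the states for which $H_*F(H_*,\phi)=\Theta$ has a solution $H_*(\Theta,\phi)$ in this region. That solution is unique. If $\overline\cM$ is the mean of $\cM$ between $H$ and $H_*$, then
\[
\dot\phi=2(\Theta-FH)=2\overline\cM\,(H_*-H).
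\]
Together with \eqref{Theta}, this gives
\begin{equation}\label{Sdot0}
\dot S=2\overline\cM\,(H_*-H)\left(S_\phi+\tfrac32HS_\Theta\right)-\tfrac12hS_\Theta .
\end{equation}

Require $\dot S\ge0$ for all states and all $h\ge0$. Set $h=0$ and vary $H$ at fixed $(\Theta,\phi)$. The factor $H_*-H$ changes sign at $H_*$, so the bracket must vanish there:
\begin{equation}\label{pde}
S_\phi+\tfrac32H_*S_\Theta=0 .
\end{equation}
With this condition, \eqref{Sdot0} becomes the exact balance law
\begin{equation}\label{Sdot}
\dot S=|S_\Theta|\left(\frac{3\dot\phi^2}{4\overline\cM}+\frac h2\right).
\end{equation}
Equation \eqref{pde} says that $S$ is constant on the curves $d\Theta/d\phi=\frac32H_*$. We solve it by prescribing a function with negative derivative on a line of constant $\phi$ and carrying it along these curves. This preserves the sign of $S_\Theta$. We have shown the following.

\begin{theorem}\label{T2}
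In the region above, an entropy $S(\Theta,\phi)$ with $S_\Theta<0$ is nondecreasing for all matter with $h\ge0$ if and only if $\cM>0$ and \eqref{pde} holds. When $\cM>0$, such an entropy exists on the set swept by the curves just described. It is unique there up to an increasing reparametrization, and it obeys \eqref{Sdot}.
\end{theorem}

Equilibrium fixes the reparametrization. The de Sitter states have $\dot\phi=0$ and $B=18H^2$. Along this family, \eqref{fr1} gives $d\rho=6H(d\Theta-\frac32H\,d\phi)$, so $dS=S_\Theta\,d\rho/6H$. Where $d\rho\ne0$ we can therefore impose the Clausius relation \cite{CK},
\begin{equation}\label{clausius}
\frac{H}{2\pi}\,dS=-\frac{4\pi}{3H^3}\,d\rho .
\end{equation}

For $f(R)$ the result is $S=8\pi^2F/H_*^2$ with $H_*=H+\dot F/2F$. This is the Wald entropy of the Einstein-frame apparent horizon, as in \cite{Kong}, and the first term of \eqref{Sdot} has the form found in \cite{EGJ}. For $f=-T+\alpha B^m+\beta T^n$ with $n\neq1$ and $f_{BB}\ne0$, the condition $\cM>0$ reads $\beta n(2n-1)T^{n-1}<1$, and $S$ is a decreasing function of
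\[
\ln H_*-\frac{\beta n(2n-1)}{2(n-1)}\,(6H_*^2)^{n-1}-\frac32\,\alpha mB^{m-1}.
\]

We now add the fluid, with temperature $T_f$ and zero chemical potential, in a volume $V$. Let $V$ be any positive nondecreasing function of $S$, and define $T_h=6HV/|S_\Theta|$. The natural choice is the volume of the de Sitter horizon with the same entropy. It is admissible if $d\rho/dH>0$ along the de Sitter family, and it gives $T_h=H/2\pi$ in equilibrium. The Gibbs equation reads $T_f\dot S_{in}=-3HVh+(\rho+p)\dot V$. Adding \eqref{Sdot}, we obtain
\begin{equation}\label{GSL}
\dot S+\dot S_{in}=\frac{3|S_\Theta|\dot\phi^2}{4\overline\cM}+3HVh\left(\frac1{T_h}-\frac1{T_f}\right)+\frac{(h+3\xi H)\dot V}{T_f}.
\end{equation}
If $\cM>0$, $h\ge0$ and $T_f\ge T_h$, then $\dot V\ge0$ by Theorem~\ref{T2}, and each of the three terms is nonnegative. This is the generalized second law, and it does not require $T_f=T_h$.

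If instead $f_{BB}\equiv0$, Eq.~\eqref{linB} makes $\rho$ a function of $H$. Then \eqref{clausius} defines $S$ in every state, as in the usual equilibrium description. With $V=4\pi/3H^3$ and $T_h=H/2\pi$, Eq.~\eqref{GSL} holds without its first term. For $h>0$ and $T_f=T_h$, the total entropy increases exactly when $d\rho/dH>0$. The model \eqref{example} satisfies this.

For $f(T)$ we have $d\rho/dH=6H(F-2Tf_{TT})$. Up to a boundary term, the model of \cite{PA} is a constant multiple of $T^{-2}$, with a sign that depends on conventions. For either sign, $F-2Tf_{TT}=-5F$. So either its graviton is a ghost, or this total entropy decreases when $h>0$ and $T_f=T_h$.

\section{Conclusion}\label{VI}

We have studied scalar perturbations and horizon entropy in viscous $f(T,B)$ gravity for arbitrary $f$. The constraint on the Lorentz boost contains a term linear in $\kappa$, the square root of the spatial curvature. Because of it, a generic flat universe has ill-posed open neighbours with arbitrarily small curvature, and bulk viscosity does not cure them. The only exceptions are $f(R)$ and $f_1(T)+Bf_2(T)$ with $f_2'\neq0$. A flat analysis cannot detect this, since every theory with $J\ne0$ is well posed at $\kappa=0$. We also found a horizon entropy with an exact balance law, whose monotonicity is equivalent to $F-2TJ/f_{BB}>0$.

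These results have limits. The divergences show that linear theory breaks down, not that the nonlinear solution is singular. They occur for one of the two open tetrads, so avoiding them would require an additional rule that excludes those solutions. We have not treated closed or anisotropic universes, or the other perturbation sectors. Passing our test is therefore not a proof of viability. In particular, the correction in \eqref{example} starts at cubic order around Minkowski space, so strong coupling there remains an open question. Finally, Theorem~\ref{T2} concerns entropies of the form $S(\Theta,\phi)$, and away from equilibrium $V$ and $T_h$ in \eqref{GSL} are definitions.

\end{document}
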